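\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{satz}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{koro}[lem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large Schneider's Projection Inequality for\\[0.1cm] Sums of Low-Dimensional Zonoids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.} A submultiplicative bound is proved for the normalized volume of the projection body of a sum of two symmetric convex bodies whose linear hulls meet in a line. As a consequence, Schneider's conjectured projection inequality, and a stronger inclusion for the second projection body, hold in every dimension for tree-like sums of three-dimensional zonoids. New equality cases are found. The proof rests on a sharp inequality for random simplices under product measures. The problem for arbitrary zonoids is left open, but a natural strengthening of it is shown to fail in dimension four.
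\end{quote}

\section{Introduction}

The projection body $\Pi K$ of a convex body $K$ in $\R^n$ is the convex body whose support function at a unit vector $u$ is the volume of the shadow $K|u^\bot$. In his work on random hyperplanes, Schneider \textbf{\cite{Sch82}} conjectured in 1982 that every centrally symmetric convex body satisfies
\begin{equation}\label{schneider}
V_n(\Pi K)\le 2^n\,V_n(K)^{n-1}.
\end{equation}
Equality holds for parallelotopes and, more generally, for direct sums of segments and symmetric planar bodies.

Brannen \textbf{\cite{Bra96}} showed that (\ref{schneider}) is false in this generality; the octahedron violates it. Lutwak, Yang, and Zhang \textbf{\cite{LYZ01}} proved that it is true up to the factor $(n^n/n!)^{1/2}$. We refer to \textbf{\cite{FHLX}} for recent progress on the problem without symmetry and for further references.

The counterexamples leave untouched the class of \emph{zonoids}, the limits of finite sums of segments. For zonoids in $\R^3$, inequality (\ref{schneider}) was proved by Saroglou \textbf{\cite{Sar11}}, confirming a conjecture of Brannen, and it was later strengthened in \textbf{\cite{Sar15}}. Henk \textbf{\cite{Henk}} showed that sums of $n+1$ segments give equality in every dimension. As far as we know, the problem for zonoids is open for every $n\ge4$. The three-dimensional case is not a safe guide here: the log-submodularity of volume holds for zonoids in $\R^3$ but fails in $\R^4$ (see \textbf{\cite{Sko}}).

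In this article we study how both sides of (\ref{schneider}) behave when two bodies are added whose linear hulls have a line in common. We prove a sharp inequality for this operation, valid for all symmetric convex bodies. It yields (\ref{schneider}), together with Saroglou's strengthening, for a class of zonoids in $\R^n$ that contains all the cases mentioned above. We do \emph{not} decide (\ref{schneider}) for arbitrary zonoids.

The underlying idea is classical for unimodular zonotopes: when all determinants are $0$ or $\pm1$, absolute values may be replaced by squares, and sums of squares can be evaluated (see \textbf{\cite{Sko}} for a recent volume inequality in that class). Our bodies have no such arithmetic structure. We create it by writing determinants as integrals of winding numbers.

\section{Statement of the main results}

Throughout, a convex body is a non-empty compact convex set, and symmetric bodies and zonoids are centered at the origin. If $K$ is symmetric and has dimension $d\ge2$, we form $\Pi K$ and $\Pi^2K=\Pi(\Pi K)$ inside the linear hull $\lin K$ and put
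\[
\cP(K)=\frac{V_d(\Pi K)}{2^d\,V_d(K)^{d-1}},\qquad
\cQ(K)=\min\{c>0:\ \Pi^2K\subseteq c\,2^d\,V_d(K)^{d-2}K\}.
\]
Both numbers are invariant under linear isomorphisms, and $\cP(K)\le\cQ(K)$ (see Section 3). Inequality (\ref{schneider}) says that $\cP(K)\le1$. In the plane, $\cP(K)=\cQ(K)=1$ for every symmetric $K$. We will use the following two earlier results.

\begin{satz}[Saroglou \cite{Sar15}]\label{sar}
Every three-dimensional zonoid $Z$ satisfies $\cQ(Z)\le1$.
\end{satz}

\begin{satz}[Henk \cite{Henk}]\label{henk}
Every $n$-dimensional sum $Z$ of $n+1$ segments satisfies $\cP(Z)=1$.
\end{satz}

For a unit vector $e\in\lin K$, the \emph{mean chord} of $K$ in the line $\R e$ is the centered segment in $\R e$ of length $V_d(K)/V_{d-1}(K|e^\bot)$. This is the average length of the chords of $K$ parallel to $e$, so the construction commutes with linear isomorphisms. Our first result does not require the bodies to be zonoids.

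\begin{satz}\label{glue}
Let $K_1,K_2$ be symmetric convex bodies of dimension at least two whose linear hulls intersect in a line, and let $I_1,I_2$ be their mean chords in this line. Then
\begin{align}
\cP(K_1+K_2)&\le \cP(K_1+I_2)\,\cP(K_2+I_1),\label{glueP}\\
\cQ(K_1+K_2)&\le \cQ(K_1+I_2)\,\cQ(K_2+I_1).\label{glueQ}
\end{align}
\end{satz}

In particular, if (\ref{schneider}) fails for zonoids, then a counterexample of least dimension is not a sum of two zonoids in this position. To iterate Theorem \ref{glue}, we need the following notion.

\medskip
\noindent{\bf Definition} \emph{A sequence $E_1,\dots,E_r$ of linear subspaces is \emph{tree-like} if, for each $j\ge2$, the subspace $E_j\cap(E_1+\dots+E_{j-1})$ has dimension at most one and is contained in one of $E_1,\dots,E_{j-1}$.}

\begin{satz}\label{main}
Let $n\ge2$ and let $Z=Z_1+\dots+Z_r$ be an $n$-dimensional sum of zonoids in $\R^n$. Suppose that one of the following holds:
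\begin{enumerate}
\item[(a)] $Z_j\subseteq E_j$ for a tree-like sequence $E_1,\dots,E_r$ of subspaces of dimension at most three;
\item[(b)] $\dim Z_j\le3$ for all $j$, and $\dim Z_1+\dots+\dim Z_r\le n+1$.
\end{enumerate}
Then
\[
\Pi^2Z\subseteq 2^n\,V_n(Z)^{n-2}Z\qquad\mbox{and}\qquad V_n(\Pi Z)\le2^n\,V_n(Z)^{n-1}.
\]
\end{satz}

For example, (b) covers every sum of a three-dimensional and a planar zonoid in $\R^4$, and every sum of two three-dimensional zonoids in $\R^5$. The constant $2^n$ is attained by many bodies that are neither polytopes nor direct sums, as the next result shows. It extends Theorem \ref{henk}; for $n=3$, see \textbf{\cite{Sar11}}.

\begin{satz}\label{equal}
If $n\ge3$ and $Z$ is an $n$-dimensional sum of a symmetric planar convex body and $n-1$ segments, then $V_n(\Pi Z)=2^n\,V_n(Z)^{n-1}$.
\end{satz}

Theorem \ref{glue} is deduced from an inequality for random simplices. For an integrable random vector $X$ in $\R^k$ with independent copies $X_0,X_1,\dots$, and for $x\in\R^k$, let
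\[
f_X(x)=\E\,V_k(\conv\{x,X_1,\dots,X_k\}),\qquad
v(X)=\frac{\E\,V_k(\conv\{X_0,\dots,X_k\})}{k+1}.
\]

\begin{satz}\label{simplex}
Let $k,l\ge1$ and let $X$ and $Y$ be independent integrable random vectors in $\R^k$ and $\R^l$. Then, for all $x\in\R^k$ and $y\in\R^l$,
\begin{equation}\label{marked}
f_{(X,Y)}(x,y)\le f_X(x)\,v(Y)+v(X)\,f_Y(y)-v(X)\,v(Y).
\end{equation}
Moreover,
\begin{equation}\label{unmarked}
v((X,Y))\le v(X)\,v(Y).
\end{equation}
\end{satz}

An obvious plan for arbitrary zonoids $Z$ in $\R^n$ would be to prove, by induction on $j$, that
\begin{equation}\label{inter}
V_j(\Pi Z|E)\le 2^j\,V_n(Z)^{j-1}\,V_{n-j}(Z|E^\bot)
\end{equation}
for every $j$-dimensional subspace $E$. This is an identity for $j=1$, and the cases $j=n-1$ and $j=n$ are $\cQ(Z)\le1$ and $\cP(Z)\le1$. Thus (\ref{inter}) is true for $n\le3$. Our last result shows that the plan fails at the first new case.

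\begin{satz}\label{counter}
There are a sum $Z$ of six segments in $\R^4$ and a two-dimensional subspace $E$ such that
\[
V_2(\Pi Z|E)=\frac{127}{126}\cdot4\,V_4(Z)\,V_2(Z|E^\bot)>0.
\]
\end{satz}

\section{Background material on projection bodies}

Here we recall the facts about projection bodies and zonoids that we need, and describe $\Pi K$ in terms of a random vector. Our general reference is \textbf{\cite{Sch14}}.

We write $h(K,\cdot)$ for the support function of $K$ on $\R^n$. If $K$ has interior points and $\nu$ denotes its outer unit normal, then Cauchy's formula states that
\begin{equation}\label{cauchy}
h(\Pi K,u)=\frac12\int_{\partial K}|u\cdot\nu|\,d\mathcal H^{n-1},\qquad u\in\R^n.
\end{equation}
The map $\Pi$ is continuous, and $\Pi(AK)=|\det A|\,A^{-\mathrm T}\Pi K$ for $A\in\mathrm{GL}(n)$. This gives the invariance of $\cP$ and $\cQ$. Since the kernel in (\ref{cauchy}) is symmetric, mixed volumes satisfy $V(K[n-1],\Pi L)=V(L[n-1],\Pi K)$. Taking $L=\Pi K$ gives $V_n(\Pi K)=V(K[n-1],\Pi^2K)$. By the monotonicity of mixed volumes, every symmetric $K$ therefore satisfies
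\begin{equation}\label{PQ}
\cP(K)\le\cQ(K).
\end{equation}

A finite measure $\mu$ on $\R^n$ with finite first moment \emph{generates} the zonoid $Z$ with $h(Z,u)=\frac12\int|u\cdot a|\,d\mu(a)$. In this case (see \textbf{\cite[\textnormal{Section 5.3}]{Sch14}} and \textbf{\cite{Vit91}}),
\begin{align}
V_n(Z)&=\frac1{n!}\int|\det(a_1,\dots,a_n)|\,d\mu^{\otimes n},\label{zonvol}\\
h(\Pi Z,u)&=\frac1{(n-1)!}\int|\det(u,a_1,\dots,a_{n-1})|\,d\mu^{\otimes(n-1)}.\label{zonproj}
\end{align}
For an integrable random vector $X$ in $\R^m$, let $Z(X)\subseteq\R\times\R^m$ be the zonoid generated by the distribution of $(1,X)$. Up to a translation, this is the \emph{lift zonoid} of Koshevoy and Mosler \textbf{\cite{KM98}}. By (\ref{zonvol}) and (\ref{zonproj}),
\begin{equation}\label{lift}
V_{m+1}(Z(X))=v(X),\qquad h(\Pi Z(X),(1,x))=f_X(x).
\end{equation}

Now let $m\ge1$ and let $K\subseteq\R\times\R^m$ be a symmetric convex body with interior points. If $D$ is its projection to $\R^m$, then
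\[
K=\{(t,z):\ z\in D,\ -g(-z)\le t\le g(z)\}
\]
for a concave function $g$. The chord over $z$ has length $\ell_K(z)=g(z)+g(-z)$, and the mean chord in the direction $e=(1,0)$ has length $\ell=V_{m+1}(K)/V_m(D)$. Define a random vector $X$ and a zonoid $L$ in $\R^m$ by
\begin{equation}\label{XL}
X=-\nabla g(U),\qquad
h(L,w)=\frac1{4V_m(D)}\int_{\partial D}\ell_K\,|w\cdot\nu_D|\,d\mathcal H^{m-1},
\end{equation}
where $U$ is uniformly distributed in $D$ and $\nu_D$ is the outer unit normal of $D$. The vector $X$ is integrable because $K$ has finite surface area. We identify $\R^m$ with $\{0\}\times\R^m$.

\begin{lem}\label{dictionary}
Let $M=Z(X)+L$ and $\gamma=V_m(D)/\ell^m$. Then $\cP(K)=\gamma\,V_{m+1}(M)$, and $\cQ(K)$ is the least number $c$ such that
\begin{equation}\label{Qform}
\gamma\,h(\Pi M,(1,x))\le c\,\frac{2h(K,(1,x))}{\ell}\qquad\mbox{for all }x\in\R^m.
\end{equation}
Moreover, $2h(K,(1,x))\ge\ell$ for all $x\in\R^m$.
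\end{lem}
{\it Proof.} The boundary of $K$ consists of the graph of $g$ over the interior of $D$, the reflection of this graph in the origin, and the chords over $\partial D$. Hence (\ref{cauchy}) gives
\[
h(\Pi K,(s,w))=\int_D|s-w\cdot\nabla g(z)|\,dz+\frac12\int_{\partial D}\ell_K\,|w\cdot\nu_D|\,d\mathcal H^{m-1}.
\]
Thus $\Pi K=2V_m(D)\,M$ and $\Pi^2K=2^mV_m(D)^m\,\Pi M$. Since $V_{m+1}(K)=\ell\,V_m(D)$, and since the multiples of the vectors $(1,x)$ are dense, the descriptions of $\cP(K)$ and $\cQ(K)$ follow. Finally, $K$ has a chord parallel to $e$ of length at least $\ell$, and $(1,x)\cdot e=1$. This proves the last claim. \qed

\section{Winding numbers and random simplices}

In this section we prove Theorem \ref{simplex} and rewrite it as a statement about zonoids.

For $\xi,x_0,\dots,x_k\in\R^k$, put
\[
\sigma_\xi(x_0,\dots,x_k)=
\begin{cases}
\sgn\det(x_1-x_0,\dots,x_k-x_0)&\mbox{if }\xi\in\conv\{x_0,\dots,x_k\},\\
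0&\mbox{otherwise.}
\end{cases}
\]
For almost every $\xi$, this is the winding number of the boundary of the oriented simplex about $\xi$. It is an alternating function of $x_0,\dots,x_k$ with values in $\{-1,0,1\}$, and
\begin{align}
\int_{\R^k}\sigma_\xi(x_0,\dots,x_k)\,d\xi&=\frac1{k!}\det(x_1-x_0,\dots,x_k-x_0),\label{first}\\
\int_{\R^k}\sigma_\xi(x_0,\dots,x_k)^2\,d\xi&=V_k(\conv\{x_0,\dots,x_k\}).\label{second}
\end{align}
We also need the following well known cocycle relation.

\begin{lem}\label{cocycle}
If $x_0,\dots,x_{k+1}\in\R^k$, then for almost every $\xi\in\R^k$,
\[
\sum_{i=0}^{k+1}(-1)^i\,\sigma_\xi(x_0,\dots,\widehat{x_i},\dots,x_{k+1})=0.
\]
\end{lem}
{\it Proof.} Let $A$ be the affine map from the standard $(k+1)$-simplex to $\R^k$ that sends the vertices to $x_0,\dots,x_{k+1}$. For every smooth function $\chi$ on $\R^k$, the form $A^*(\chi\,d\xi_1\wedge\dots\wedge d\xi_k)$ is closed, so its integral over the boundary of the simplex vanishes. By a change of variables on each facet, this boundary integral is the integral of $\chi$ against the sum in the lemma. \qed

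Let $m=k+l$, and let $X_1,\dots,X_m,Y_1,\dots,Y_m$ be independent, with each $X_i$ distributed as $X$ and each $Y_i$ as $Y$. Let $\varphi$ be a bounded measurable alternating function of $k$ points, and let $\psi$ be one of $l$ points. For a $k$-element set $I\subseteq\{1,\dots,m\}$, choose a permutation $\pi$ with $\pi(\{1,\dots,k\})=I$ and put
\[
T_I=\sgn(\pi)\,\varphi(X_{\pi(1)},\dots,X_{\pi(k)})\,\psi(Y_{\pi(k+1)},\dots,Y_{\pi(m)}).
\]
This does not depend on the choice of $\pi$. We write $\varphi\wedge\psi=\sum_IT_I$ and
\begin{align*}
a(\varphi)&=\E\,\varphi(X_1,\dots,X_k)^2,\\
b(\varphi)&=\E\,\varphi(X_1,\dots,X_{k-1},X_k)\,\varphi(X_1,\dots,X_{k-1},X_{k+1}).
\end{align*}
The numbers $a(\psi)$ and $b(\psi)$ are defined in the same way, using the $Y_i$.

\begin{lem}\label{moment}
We have
\[
\E(\varphi\wedge\psi)^2=\binom mk\big(a(\varphi)\,a(\psi)-kl\,b(\varphi)\,b(\psi)\big).
\]
\end{lem}
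{\it Proof.} Fix $I$. By independence, $\E\,T_IT_J$ is, up to sign, the product of an expectation in the $X_i$ and one in the $Y_i$. For $J=I$ it equals $a(\varphi)a(\psi)$.

There are $kl$ sets $J$ with $|I\setminus J|=1$. A permutation for such a $J$ arises from one for $I$ by a transposition. The transposition changes the sign and replaces exactly one argument of $\varphi$, and one of $\psi$, by an independent copy. Since $\varphi$ and $\psi$ are alternating, the position of this argument is irrelevant. Hence $\E\,T_IT_J=-b(\varphi)b(\psi)$.

If $I\setminus J$ contains two indices $i,i'$, then exchanging $X_i$ and $X_{i'}$ preserves the joint distribution and changes the sign of $T_IT_J$. Hence $\E\,T_IT_J=0$. Summing over $I$ and $J$ completes the proof. \qed

\noindent{\it Proof of Theorem \ref{simplex}.} Fix $x$ and $y$. For $\xi\in\R^k$ and $\eta\in\R^l$, let
\[
\varphi_\xi=\sigma_\xi(x,\cdot,\dots,\cdot),\qquad \psi_\eta=\sigma_\eta(y,\cdot,\dots,\cdot).
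\]
Put
\[
a_\xi=a(\varphi_\xi),\qquad c_\xi=\frac1{k+1}\,\E\,\sigma_\xi(X_1,\dots,X_{k+1})^2,
\]
and define $a'_\eta$ and $c'_\eta$ in the same way from $\psi_\eta$ and $Y$. By (\ref{second}),
\begin{equation}\label{integrals}
\int_{\R^k}a_\xi\,d\xi=f_X(x),\qquad\int_{\R^k}c_\xi\,d\xi=v(X),
\end{equation}
and likewise for $a'_\eta$ and $c'_\eta$. These integrals are finite since $X$ and $Y$ are integrable.

By Lemma \ref{cocycle} and Fubini's theorem, for almost every $\xi$ we have, almost surely,
\[
\sigma_\xi(X_1,\dots,X_{k+1})=(-1)^k\,\varphi_\xi\wedge1,
\]
where $1$ is the constant function of one point. Lemma \ref{moment} with $l=1$ therefore gives $k\,b(\varphi_\xi)=a_\xi-c_\xi$. In the same way, $l\,b(\psi_\eta)=a'_\eta-c'_\eta$ for almost every $\eta$. A second application of Lemma \ref{moment} now shows that, for almost every $(\xi,\eta)$,
\begin{equation}\label{square}
\E(\varphi_\xi\wedge\psi_\eta)^2=\binom mk\big(a_\xi c'_\eta+c_\xi a'_\eta-c_\xi c'_\eta\big).
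\end{equation}

On the other hand, the Laplace expansion along the first $k$ coordinates and (\ref{first}) give
\[
\det\big((X_i-x,Y_i-y)\big)_{i=1}^m=k!\,l!\int_{\R^k}\int_{\R^l}\varphi_\xi\wedge\psi_\eta\,d\eta\,d\xi.
\]
The integrand is an \emph{integer}, so its absolute value is at most its square. Consequently,
\[
\binom mk f_{(X,Y)}(x,y)\le\int_{\R^k}\int_{\R^l}\E(\varphi_\xi\wedge\psi_\eta)^2\,d\eta\,d\xi.
\]
Together with (\ref{square}) and (\ref{integrals}), this proves (\ref{marked}). Integrating (\ref{marked}) with respect to the distribution of $(X,Y)$ yields
\[
(m+1)\,v((X,Y))\le\big((k+1)+(l+1)-1\big)\,v(X)\,v(Y),
\]
which is (\ref{unmarked}). \qed

To apply Theorem \ref{simplex} to projection bodies, we must allow for the summand $L$ in Lemma \ref{dictionary}.

\begin{koro}\label{zonform}
Let $X,Y$ be as in Theorem \ref{simplex}, let $L_1\subseteq\R^k$ and $L_2\subseteq\R^l$ be zonoids, and put
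\[
M_1=Z(X)+L_1,\quad M_2=Z(Y)+L_2,\quad M=Z((X,Y))+(L_1\times L_2).
\]
Write $v_1=V_{k+1}(M_1)$ and $v_2=V_{l+1}(M_2)$. Then $V_{k+l+1}(M)\le v_1v_2$ and, for all $x\in\R^k$ and $y\in\R^l$,
\[
h(\Pi M,(1,x,y))\le h(\Pi M_1,(1,x))\,v_2+v_1\,h(\Pi M_2,(1,y))-v_1v_2.
\]
\end{koro}
{\it Proof.} Choose bounded random vectors $W_j$ with $h(L_j,w)=\frac12\E|w\cdot W_j|$. For $0<\varepsilon<1$, let $\beta_j$ equal $1$ with probability $\varepsilon$ and $0$ otherwise. Take $X,Y,W_1,W_2,\beta_1,\beta_2$ independent and put
\[
X^\varepsilon=X+\varepsilon^{-1}\beta_1W_1,\qquad Y^\varepsilon=Y+\varepsilon^{-1}\beta_2W_2.
\]
Then
\[
h(Z(X^\varepsilon),(s,w))=\frac{1-\varepsilon}2\,\E|s+w\cdot X|+\frac12\,\E|\varepsilon(s+w\cdot X)+w\cdot W_1|,
\]
so $Z(X^\varepsilon)\to M_1$ as $\varepsilon\to0$. Similarly, $Z(Y^\varepsilon)\to M_2$. The same computation gives $Z((X^\varepsilon,Y^\varepsilon))\to M$, because the event $\beta_1=\beta_2=1$ contributes only $O(\varepsilon)$ to the support function. Now apply Theorem \ref{simplex} to $X^\varepsilon$ and $Y^\varepsilon$, and use (\ref{lift}) and the continuity of volume and of $\Pi$. \qed

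\section{Proofs of the main results}

We first combine Lemma \ref{dictionary} with Corollary \ref{zonform}. The point is that the slopes of the two summands in Theorem \ref{glue} are independent random vectors.

\medskip
\noindent{\it Proof of Theorem \ref{glue}.} After a linear transformation, $K=K_1+K_2$ has interior points in $\R\times\R^k\times\R^l$, where $k,l\ge1$, and
\[
\lin K_1=\R\times\R^k\times\{0\},\qquad\lin K_2=\R\times\{0\}\times\R^l.
\]
Let $D_j$ and $g_j$ describe $K_j$ as in Section 3, and let $\ell_j$ be the length of $I_j$. Put $K_1'=K_1+I_2$ and $K_2'=K_2+I_1$. Let $(X,L_1)$ and $(Y,L_2)$ be associated with $K_1'$ and $K_2'$ by (\ref{XL}), with $X$ and $Y$ independent.

The body $K$ is described by $D=D_1\times D_2$ and $g(z_1,z_2)=g_1(z_1)+g_2(z_2)$. Adding a segment parallel to $e$ changes $g_j$ only by a constant, so the random vector associated with $K$ is distributed as $(X,Y)$. The boundary of $D$ is the union of $\partial D_1\times D_2$ and $D_1\times\partial D_2$. For $z_1\in\partial D_1$, the mean of $\ell_K(z_1,\cdot)$ over $D_2$ equals
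\[
\ell_{K_1}(z_1)+\ell_2=\ell_{K_1'}(z_1),
\]
and the same holds with the indices exchanged. Hence the zonoid associated with $K$ by (\ref{XL}) is $L_1\times L_2$.

Thus the zonoids that Lemma \ref{dictionary} assigns to $K_1'$, $K_2'$, and $K$ are the zonoids $M_1$, $M_2$, and $M$ of Corollary \ref{zonform}. All three bodies have mean chords of the same length $\ell=\ell_1+\ell_2$. Their constants in Lemma \ref{dictionary} are therefore
\[
\gamma_1=V_k(D_1)/\ell^k,\qquad\gamma_2=V_l(D_2)/\ell^l,\qquad\gamma=\gamma_1\gamma_2.
\]
Write $P_j=\cP(K_j')$ and $Q_j=\cQ(K_j')$. Multiplying the first inequality of Corollary \ref{zonform} by $\gamma$ gives $\cP(K)\le P_1P_2$, which is (\ref{glueP}).

To prove (\ref{glueQ}), fix $x\in\R^k$ and $y\in\R^l$, and let
\[
\omega_1=\frac{2h(K_1',(1,x))}{\ell},\qquad\omega_2=\frac{2h(K_2',(1,y))}{\ell}.
\]
By Lemma \ref{dictionary}, $\omega_1,\omega_2\ge1$. Since $K_1'+K_2'=K+I_1+I_2$, we also have
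\[
\omega_1+\omega_2-1=\frac{2h(K,(1,x,y))}{\ell}.
\]
The second inequality of Corollary \ref{zonform} and (\ref{Qform}) give the first line below. The other two follow from $P_j\le Q_j$, which is (\ref{PQ}), and from $\omega_j\ge1$:
\begin{align*}
\gamma\,h(\Pi M,(1,x,y))&\le Q_1\omega_1P_2+P_1(Q_2\omega_2-P_2)\\
&\le Q_1\big((\omega_1-1)P_2+Q_2\omega_2\big)\\
&\le Q_1Q_2\,(\omega_1+\omega_2-1).
\end{align*}
By Lemma \ref{dictionary}, $\cQ(K)\le Q_1Q_2$. \qed

\noindent{\it Proof of Theorem \ref{main}.} By (\ref{PQ}), it suffices to show that $\cQ(Z)\le1$.

(a) We may assume that all $E_j$ are non-zero. If $j\ge2$ and $E_j$ meets $E_1+\dots+E_{j-1}$ only in the origin, we insert before $E_j$ a plane spanned by a vector of $E_1$ and a vector of $E_j$, and assign to it the zonoid $\{0\}$. The new sequence is again tree-like. Thus we may assume that all the intersections in the definition are lines. Since the desired inclusion is preserved under limits, we may also assume that $\lin Z_j=E_j$ for all $j$.

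For such sums we use induction on $r$, in all dimensions at once. If $n\le3$, and in particular if $r=1$, the claim follows from Theorem \ref{sar} and the planar case. Let $n\ge4$, and put $K_1=Z_1+\dots+Z_{r-1}$ and $K_2=Z_r$. Their linear hulls meet in a line, which lies in $E_i$ for some $i<r$. Since $\dim K_1+\dim K_2=n+1$, we have $\dim K_1\ge2$.

If $K_2$ is a segment, we add it to $Z_i$ and apply the induction hypothesis. Otherwise, Theorem \ref{glue} applies. The body $K_1+I_2$ arises from $K_1$ on replacing $Z_i$ by $Z_i+I_2\subseteq E_i$, so $\cQ(K_1+I_2)\le1$ by induction. The body $K_2+I_1$ is a zonoid of dimension two or three, so $\cQ(K_2+I_1)\le1$. Hence $\cQ(Z)\le1$ by (\ref{glueQ}).

(b) Let $E_j=\lin Z_j$. If the sum of these subspaces is direct, they form a tree-like sequence. Otherwise the kernel of the addition map $E_1\times\dots\times E_r\to\R^n$ is one-dimensional. After renumbering, it is given by a relation $z_1+\dots+z_s=0$ with $s\ge2$ and $z_j\in E_j\setminus\{0\}$. Put $F_1=E_1$ and
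\[
F_j=\lin\{z_1+\dots+z_{j-1},\,z_j\},\qquad2\le j\le s-1,
\]
and consider the sequence
\[
E_1,\ F_2,\ E_2,\ \dots,\ F_{s-1},\ E_{s-1},\ E_s,\ E_{s+1},\ \dots,\ E_r.
\]
For $2\le j\le s-1$, the plane $F_j$ meets the sum of its predecessors in the line $\R(z_1+\dots+z_{j-1})\subseteq F_{j-1}$, and $E_j$ meets the sum of its predecessors in $\R z_j\subseteq F_j$. For $E_s$ the intersection is $\R z_s\subseteq F_{s-1}$, and for the later subspaces it is $\{0\}$. So the sequence is tree-like, and (a) applies with the zonoid $\{0\}$ in each inserted plane. \qed

We now turn to the equality cases.

\medskip
\noindent{\it Proof of Theorem \ref{equal}.} Let $K_1$ be the planar body and $K_2$ the sum of the segments, and put $l=n-2$. By continuity, we may assume that $\dim K_1=2$, that $K_2$ is an $(n-1)$-dimensional parallelotope, and that the line $\R e=\lin K_1\cap\lin K_2$ is parallel to no facet of $K_2$. We use the coordinates and notation of the proof of Theorem \ref{glue}, with $k=1$. The body $K_1'$ is planar, and $\cP(K_2')=1$ by Theorem \ref{henk}. So $\cP(Z)=1$ is equivalent to
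\begin{equation}\label{goal}
V_n(M)=V_2(M_1)\,V_{n-1}(M_2).
\end{equation}

Choose vectors $p_0,\dots,p_l$ parallel to the segments such that $e=p_0+\dots+p_l$, and let $u_0,\dots,u_l$ be the dual basis of $\lin K_2$. Then $u_i\cdot e=1$, and $(1,Y)$ takes the values $u_i$ with certain probabilities $q_i$. The facets of $K_2'$ parallel to $e$ have normals $u_i-u_j$. Hence $L_2$ is generated by these vectors with certain weights $q_{ij}$. Let $e'=(0,1,0)$ and let $\lambda$ be the length of the segment $L_1$. Then $V_2(M_1)=\lambda+v(X)$, and $M$ is generated by the random vectors $u_i+Xe'$, the vectors $u_i-u_j$, and $e'$, with weights $q_i$, $q_{ij}$, and $\lambda$.

We evaluate $V_n(M)$ by (\ref{zonvol}). The determinants containing $e'$ contribute $\lambda V_{n-1}(M_2)$. Consider $n$ generators of the other two types. Their projections to $\lin K_2$ are the edges of a multigraph on the $n$ vertices $*,0,\dots,l$, where $u_i$ joins $*$ to $i$ and $u_i-u_j$ joins $i$ to $j$. If the projections do not span $\lin K_2$, the determinant vanishes.

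Otherwise the multigraph is connected and has exactly one cycle. Expand the determinant along the $e'$-coordinate. The cofactors are the coefficients of a linear dependence among the projections. They equal $\pm\det(u_0,\dots,u_l)$ on the cycle and $0$ elsewhere. The cycle has either no edge or two edges at $*$. In the second case, taking the inner product of the dependence with $e$ shows that these two cofactors have opposite signs. Thus the determinant is either $0$ or $\pm\det(u_0,\dots,u_l)(X'-X'')$, where $X',X''$ are independent copies of $X$.

Since $\E|X'-X''|=2v(X)$, it follows that
\[
V_n(M)=\lambda\,V_{n-1}(M_2)+C\,v(X),
\]
where $C$ depends only on the $u_i$, $q_i$, and $q_{ij}$. These depend on $K_1$ only through $I_1$. To determine $C$, take for $K_1$ a parallelogram with the same mean chord and no side parallel to $e$. Then $v(X)>0$, and (\ref{goal}) holds by Theorem \ref{henk}. This forces $C=V_{n-1}(M_2)$, which proves (\ref{goal}) for every $K_1$. \qed

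It remains to give the counterexample to (\ref{inter}).

\medskip
\noindent{\it Proof of Theorem \ref{counter}.} Let $e_1,\dots,e_4$ be the standard basis of $\R^4$, and let $Z$ be the sum of the segments $[-a/2,a/2]$, where $a$ runs through the three pairs $\{e_i,\,e_4-e_i\}$, $i=1,2,3$. Four of these vectors have determinant $0$ if they form two pairs, and $\pm1$ otherwise. Hence $V_4(Z)=12$.

By (\ref{zonproj}), $\Pi Z$ is the sum of the segments $[-u,u]$, where $u$ runs through the cross products of the twenty triples of generators. Up to sign, these are the eight vectors $(\varepsilon_1,\varepsilon_2,\varepsilon_3,1)$ with $\varepsilon_i\in\{0,1\}$, and four copies of each of $e_1,e_2,e_3$. Let
\[
A=\begin{pmatrix}1&0&-1&1\\0&1&0&2\end{pmatrix},\qquad
B=\begin{pmatrix}1&0&1&0\\-1&-2&0&1\end{pmatrix},
\]
and let $E$ be the row space of $B$. Since $AB^{\mathrm T}=0$ and $\det AA^{\mathrm T}=\det BB^{\mathrm T}=11$, we have
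\[
V_2(AZ)=\sqrt{11}\,V_2(Z|E^\bot),\qquad V_2(B\,\Pi Z)=\sqrt{11}\,V_2(\Pi Z|E).
\]
After parallel generators are collected, the images of the vectors $a$ under $A$ become $(2,0)$, $(0,3)$, $(3,3)$. So $V_2(AZ)=6+6+9=21$. The images of the vectors $u$ under $B$ become
\[
(0,10),\quad(7,0),\quad(7,-7),\quad(1,1),\quad(1,-2),
\]
and therefore
\[
V_2(B\,\Pi Z)=4\,(70+70+10+10+49+7+14+14+7+3)=4\cdot254.
\]
Since $V_4(Z)\,V_2(AZ)=252$, the claim follows. \qed

The zonotope just constructed is a sum of three parallelograms whose planes share the line $\R e_4$. By Theorem \ref{main}, it satisfies (\ref{inter}) for $j=3$ and $j=4$. It is therefore not a counterexample to (\ref{schneider}).

\end{document}
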